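\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[Majority dynamics down to bounded degree]{Majority dynamics down to bounded degree: swing voters force consensus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini, Chan, O'Donnell, Tamuz and Tan conjectured that majority dynamics on $G(n,d/n)$, started from uniformly random opinions, ends in near-unanimity whenever $d\to\infty$. This is known when $d$ is at least a power of $n$.

We prove a criterion for consensus that remains valid for bounded $d$: on a graph with the edge distribution of a random graph, the process can avoid consensus only by running out of nearly tied vertices. We deduce the conclusion of the conjecture for arbitrarily slowly growing $d$, within $2\log n/\log d$ rounds, in two settings. In the first, each vote is lost with a probability that may be as small as $C/\log d$. In the second there is no noise, and the network is a random digraph in which a small proportion of the links is reciprocated. For the unperturbed process we prove unanimity on random regular graphs of polynomial degree. The conjecture for the unperturbed $G(n,d/n)$ with $d=n^{o(1)}$ is not settled here.
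\end{abstract}

\maketitle

\section{Introduction}

In majority dynamics each vertex $v$ of a graph on $V=[n]$ holds a state $S_t(v)\in\{-1,+1\}$. In every round all vertices simultaneously take the majority state among their neighbours, and a tied vertex keeps the state it has. We shall let the network be directed and depend on time. Given non-negative integer matrices $A_0,A_1,\ldots$, where $A_t(v,w)$ counts the votes that $v$ receives from $w$ at time $t$, put
\begin{equation}\label{eq:rule}
h_t(v):=\sum_{w\in V}A_t(v,w)S_t(w)+\tfrac12S_t(v),\qquad S_{t+1}(v):=\sgn h_t(v).
\end{equation}
The usual process is the case in which every $A_t$ is the adjacency matrix of one graph. Throughout, $S_0$ is uniform on $\{-1,+1\}^V$ and independent of the matrices, and $\mu_t:=n^{-1}\sum_vS_t(v)$.

On a finite undirected graph the process eventually has period at most two~\cite{GO}. Benjamini, Chan, O'Donnell, Tamuz and Tan~\cite{BCOTT} conjectured that on $G(n,d/n)$ the final value of $|\mu_t|$ is $1-o(1)$ with high probability whenever $d\to\infty$. Fountoulakis, Kang and Makai~\cite{FKM} proved this for $d\gg n^{1/2}$. The exponent was lowered to $2/5$ by Chakraborti, Kim, Lee and Tran~\cite{CKLT}, and to $1/3$ by Jaffe~\cite{Jaffe} and by Kim and Tran~\cite{KT}. Recently Goel and Sah~\cite{GS} reached $d\ge n^{\alpha}$ for every fixed $\alpha>0$. All of these proofs follow the process for a bounded number of rounds. For slowly growing $d$ the expected number of rounds is about $\log n/\log d$, which is unbounded and exceeds the radius up to which the graph looks like a tree.

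Our main result treats all degrees down to a constant, in two models. Write $G_{n,d}$ for the uniformly random $d$-regular graph, where $nd$ is even.

\emph{Lost votes.} Fix a graph $G$. In each round, each vertex fails to hear each of its neighbours with probability $\eps$, all independently. The case $\eps=0$ is the usual process.

\emph{One-way links.} Let $D(n,d,\eta)$ be the union of $G(n,\eta d/n)$, each edge of which is read as two opposite arcs, and an independent digraph containing each arc with probability $(1-\eta)d/n$. The digraph is chosen once, and the process on it is deterministic. Here $\eta=0$ gives the binomial random digraph and $\eta=1$ gives $G(n,d/n)$.

\begin{theorem}\label{thm:main}
There are absolute constants $d_0,C,\eta_0>0$ with the following property. Let $d_0\le d\le n^{1/10}$ and $L=\log n/\log d$, and consider majority dynamics either
\begin{enumerate}
\item[(a)] on $G(n,d/n)$ or $G_{n,d}$, with votes lost at a rate $C/\log d\le\eps\le1/2$, or
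\item[(b)] on $D(n,d,\eta)$ with $0\le\eta\le\eta_0$.
\end{enumerate}
Then with high probability there is a sign $\varsigma$ such that
$$\varsigma\mu_t\ge1-C/\sqrt d$$
for all $2L\le t\le e^{\sqrt n}$ in case \textup{(a)}, and for all $t\ge 2L$ in case \textup{(b)}. If $d\ge C\log n$, then with high probability the vertices are unanimous after $4L$ rounds.
\end{theorem}

Here ``with high probability'' (whp) refers to $n\to\infty$, and $d$ may stay constant. So however slowly $d$ grows, a vanishing loss rate is enough for the conclusion of the conjecture.

The paper~\cite{FKM} closes by asking whether a bias of order $n^{-1/2}$ leads to unanimity on random regular graphs of large fixed or moderately growing degree. Theorem~\ref{thm:main}(a) answers this when votes can be lost. For the unperturbed process our method gives the following.

\begin{theorem}\label{thm:regular}
Fix $\alpha>0$ and let $n^{\alpha}\le d\le n^{1/10}$. Then whp majority dynamics on $G_{n,d}$ is unanimous after $4/\alpha$ rounds.
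\end{theorem}

Both results come from one criterion (Theorem~\ref{thm:criterion}), which holds for deterministic matrices. It concerns the sets of \emph{swing voters}
$$W_t(j):=\{v\in V:\ -2j<h_t(v)<0\}.$$
These vertices are about to take the state $-1$, and would take $+1$ if $j$ of their votes were changed from $-1$ to $+1$. At time $0$ the set $W_0(j)$ has density of order $j/\sqrt d$ for $j\le\sqrt d$. In the setting of the conjecture the criterion says that consensus is unavoidable unless this density falls by a factor of almost $\sqrt d$.

\begin{theorem}\label{thm:dichotomy}
There are absolute constants $d_0,C$ such that the following holds whp for majority dynamics on $G(n,d/n)$ or $G_{n,d}$, whenever $d_0\le d\le n^{1/10}$ and $C(\log d)/d\le q\le d^{-1/2}$. Either $|\mu_t|\ge1-C/\sqrt d$ for all $t\ge2+\log n$, or there are $t\le\log n$ and $1\le j\le C/(q\sqrt d)$ with $|W_t(j)|<jqn$.
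\end{theorem}

We stress what is not proved. We do not settle the conjecture for the unperturbed process on $G(n,d/n)$ with $d=n^{o(1)}$. Also, unlike~\cite{FKM,GS}, we do not show that the winning state is the initial majority.

Earlier results at small degree need a much larger initial bias. Tran and Vu~\cite{TV} showed that a lead of order $n/d$ suffices above the connectivity threshold. Mossel, Neeman and Tamuz~\cite{MNT} treated expanders with a bias of the order of the normalised second eigenvalue. Kanoria and Montanari~\cite{KM} proved that on the $d$-regular tree a bias $d^{-M}$ suffices for every fixed $M$ and large $d$. Abdullah and Draief~\cite{AD} studied voters who poll a fresh sample of their neighbours, starting from a constant bias. Wang, Wei and Zhang~\cite{WWZ} considered networks that are resampled between rounds. Diluted asymmetric networks were solved by Derrida, Gardner and Zippelius~\cite{DGZ} on the time scale on which neighbourhoods are trees.

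Section~\ref{sec:outline} outlines the argument. Section~\ref{sec:uniform} collects the facts on edge distribution that we need and deals with the last rounds. The criterion is proved in Section~\ref{sec:criterion}, and its hypothesis is verified in Section~\ref{sec:swing}. The theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} discusses what remains open.

\section{Heuristic and proof outline}\label{sec:outline}

The heuristic of~\cite{BCOTT} is that $\mu_t$ starts at order $n^{-1/2}$ and is multiplied by about $\sqrt d$ in each round. The factor has a simple source. A vertex that changes its vote is heard by $d$ others, and a proportion of order $d^{-1/2}$ of them are swing voters. The difficulty is that for most of the process the lead is far smaller than the error in any natural approximation of the dynamics.

We therefore do not follow $\mu_t$. Suppose that a run stays balanced and has swing density at least $q$ in every round. Working backwards in time, we find sets $\Gamma_t$, each containing almost all vertices, such that every vertex of $\Gamma_t$ is heard by $\Omega(dq)$ swing voters in $\Gamma_{t+1}$. This uses only the edge distribution. Now change $o(\sqrt n)$ initial states in $\Gamma_0$ from $-1$ to $+1$. By monotonicity the change spreads through the sets $\Gamma_t$ without cancellation, and it grows until the new run has a large lead. So the initial configurations that give such a balanced run meet a random maximal chain of the cube in $o(\sqrt n)$ points on average. As in Lubell's proof of Sperner's theorem~\cite{Lubell}, they have probability $o(1)$.

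It remains to count swing voters. This is a question about sets of size at least $n/d$, so errors of order $\sqrt n$ no longer matter. We show that many vertices are undecided given what has been exposed so far, and that an undecided vertex has a good chance of being a swing voter. With lost votes this is immediate. With one-way links we prove that the unpredictability of the next state reproduces itself from round to round. On $G_{n,d}$ the same quantity may decay, but it stays positive for any fixed number of rounds.

Logarithms are natural, and $\Phi$ is the standard normal distribution function. We assume throughout that $d\ge d_0$ and $n\ge n_0$, for constants chosen after all the others.

\section{Edge distribution and the last rounds}\label{sec:uniform}

For $X,Y\subseteq V$ put $e(X,Y):=\sum_{v\in X,w\in Y}A(v,w)$. Call $A$ \emph{$(d,K)$-uniform} if for all $X,Y\subseteq V$:
\begin{enumerate}
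\item[(U1)] $\big|e(X,Y)-d|X||Y|/n\big|\le K\sqrt d\,n$;
\item[(U2)] $e(X,Y)\ge d|X||Y|/(Kn)$, provided that $|X|,|Y|\ge Kn(\log d)/d$;
\item[(U3)] $e(X,Y)\le K\big(d|X||Y|/n+\max(|X|,|Y|)\log d\big)$.
\end{enumerate}
These are discrepancy conditions of the kind used in~\cite{FKS}. Let $s\in\{-1,+1\}^V$ have average $\mu$. Splitting $V$ according to the signs of $s$ and of $As-d\mu$, we obtain from (U1) that
\begin{equation}\label{eq:L1}
\sum_{v\in V}\big|(As)(v)-d\mu\big|\le4K\sqrt d\,n.
\end{equation}

\begin{lemma}[Edge distribution]\label{lem:uniform}
There is an absolute constant $K\ge2$ such that the following hold for $d_0\le d\le n^{1/10}$.
\begin{enumerate}
\item[(i)] The matrices of $G(n,d/n)$, $G_{n,d}$ and $D(n,d,\eta)$ are whp $(d,K)$-uniform.
\item[(ii)] If votes on $G(n,d/n)$ or $G_{n,d}$ are lost at rate $\eps\le1/2$, then whp all $A_t$ with $t\le e^{\sqrt n}$ are $((1-\eps)d,K)$-uniform.
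\end{enumerate}
\end{lemma}

From now on $K$ is this constant. For a sequence of $(d,K)$-uniform matrices we put
$$\beta:=8K/\sqrt d.$$
The next lemma is a standard expansion argument; compare~\cite{MNT,CKLT}.

\begin{lemma}[Last rounds]\label{lem:last}
Suppose that $\mu_s>\beta$ and that $A_s,\ldots,A_{t-1}$ are $(d,K)$-uniform, where $t\ge s+2$. Then $\mu_t\ge1-\beta$. If moreover all their row sums are at least $d/2$ and $t\ge s+2+\frac43\log n/\log d$, then $\mu_t=1$.
\end{lemma}

We use two facts about the pairing model, in which each vertex has $d$ half-edges and these are matched uniformly at random. First, for $d\le n^{1/10}$ the resulting multigraph is simple with probability at least $e^{-d^2}$~\cite{McKay}, and conditioned on this it is $G_{n,d}$. Second, if a function $f$ of the pairing changes by at most $4$ when two pairs are switched, then
\begin{equation}\label{eq:azuma}
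\PP\big[\,|f-\EE f|\ge x\,\big]\le2\exp\big(-x^2/(16nd)\big);
\end{equation}
see~\cite[Theorem 2.19]{Wormald}. The proof exposes the pairs one at a time. It applies unchanged when the half-edges are divided into classes and each class is matched uniformly with a prescribed class.

\subsection{Edge distribution: proof of Lemma~\ref{lem:uniform}}

We prove (i) with a large constant $K_0$. Write $\lambda=d|X||Y|/n$ and $m=\max(|X|,|Y|)$. There are at most $(en/m)^{2m}$ pairs $X,Y$ with a given $m$, and at most $4^n$ in all.

In $G(n,d/n)$ and $D(n,d,\eta)$, the variable $e(X,Y)$ is a sum of independent variables with values in $\{0,1,2\}$, and its mean is $\lambda-O(d^2)$. By Bernstein's inequality, a given pair violates (U1) with probability $e^{-\Omega(K_0n)}$. In the pairing model the same follows from~\eqref{eq:azuma}.

For the pairs in (U2) we have $\lambda\ge K_0m\log d$ and $en/m\le d$. In the independent models, Chernoff's bound gives $\PP[e(X,Y)<\lambda/40]\le e^{-\Omega(\lambda)}$. In the pairing model we may assume $|X|\le|Y|$. Expose the partner of an unmatched half-edge of $X$, and do so $\lfloor d|X|/8\rfloor$ times. Each partner lies in $Y$ with conditional probability at least $|Y|/(2n)$, so the same bound holds. By the union bound, (U1) and (U2) fail with probability $O(e^{-n/d})$. This remains $o(1)$ after conditioning on simplicity.

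For (U3), we claim that in each model any $k\le nd/10$ given pairs of vertices all span an arc with probability at most $(2d/n)^k$. This is clear in the independent models. In $G_{n,d}$, condition on the presence of the earlier pairs. If the next pair is an edge, it can be removed by at least $nd/2$ switchings that keep the earlier pairs. Each graph arises from at most $d^2$ such switchings, which proves the claim.

Let $z=K_0(\lambda+m\log d)$ and $k=\lceil z/20\rceil$. We may assume $z\le 1.5\,nd$, since otherwise (U3) follows from (U1). If $e(X,Y)>z$, then at least $k$ pairs between $X$ and $Y$ span an arc. For large $K_0$ this has probability at most
$$\binom{|X||Y|}{k}\Big(\frac{2d}{n}\Big)^k\le\Big(\frac{40e\lambda}{z}\Big)^k\le\Big(\frac{\min(1,dm/n)}{e}\Big)^{K_0m(\log d)/20}\le\Big(\frac{en}{m}\Big)^{-10m}.$$
In the last step we used $en/m\le d^3$ if $m\ge n/d^2$, and $dm/n\le(m/n)^{1/2}$ otherwise. A union bound gives (U3).

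For (ii), fix a $(d,K_0)$-uniform graph, and put $d'=(1-\eps)d$ and $K=24K_0$. Property (U3) is inherited. The graph has at most $2dn$ arcs, so by Hoeffding's inequality a given $e(X,Y)$ deviates from its mean by $3\sqrt d\,n$ with probability at most $2e^{-9n}$. This gives (U1). For a pair as in (U2), the mean of $e(X,Y)$ is at least $d'|X||Y|/(K_0n)\ge24m\log d'$. Hence $e(X,Y)$ falls below half of its mean with probability at most $e^{-3m\log d'}$. So each $A_t$ fails to be $(d',K)$-uniform with probability $O(e^{-n/d})$, and a union bound over $t$ finishes the proof. \qed

\subsection{The last rounds: proof of Lemma~\ref{lem:last}}

Let $N_u=\{v:S_u(v)=-1\}$ and suppose that $\mu_u>0$. Every $v\in N_{u+1}$ has $(A_uS_u)(v)\le0$. Summing over these $v$ and using (U1) twice gives $d\mu_u|N_{u+1}|\le2K\sqrt d\,n$, that is,
$$|N_{u+1}|\le\frac{\beta n}{4\mu_u}.$$
Thus $\mu_u>\beta$ implies $\mu_{u+1}>1/2$, and $\mu_u\ge1/2$ implies $\mu_{u+1}\ge1-\beta$. This is the first assertion.

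Now let $u\ge s+2$ and assume the bound on the row sums. Each vertex of $N_{u+1}$ receives at least $d/4$ votes from $N_u$, and $|N_u|\le\beta n/2\le n/(8K)$. So (U3) yields
$$d|N_{u+1}|/8\le K\max(|N_u|,|N_{u+1}|)\log d.$$
Therefore $|N_{u+1}|\le d^{-3/4}|N_u|$, and the second assertion follows. \qed

\section{Swing voters create a lead}\label{sec:criterion}

In this section the matrices are deterministic. Let
$$8K^3(\log d)/d\le q\le d^{-1/2},$$
and put
\begin{equation}\label{eq:params}
\kappa:=\frac{dq}{4K^2\log d},\qquad J:=\Big\lceil\frac{4\beta}{q}\Big\rceil,\qquad m:=\Big\lceil\frac{\sqrt n}{\log n}\Big\rceil,\qquad T:=1+\Big\lceil\frac{\log(n/m)}{\log\kappa}\Big\rceil.
\end{equation}
Note that $\kappa\ge4$. We say that time $t$ is \emph{balanced} if $|\mu_t|\le\beta$, and \emph{contested} if $|W_t(j)|\ge jqn$ for all $1\le j\le J$. Let $\cB$ be the set of initial configurations for which all times $t\le T$ are balanced and all times $t<T$ are contested.

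\begin{theorem}[Criterion]\label{thm:criterion}
If $A_0,\ldots,A_{T-1}$ are $(d,K)$-uniform, then $\PP[S_0\in\cB]\le5/\log n$.
\end{theorem}

Put $b:=Kn(\log d)/d$, so that $b\le qn/(8K^2)$. The theorem rests on the following lemma.

\begin{lemma}\label{lem:spread}
For every $x\in\cB$ there is a set $\Gamma_0\subseteq V$ with $|V\setminus\Gamma_0|<b$ and the following property. If $y\ge x$ coordinatewise and $y$ differs from $x$ on at least $m$ vertices of $\Gamma_0$, then $y\notin\cB$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Start from the configuration with all states $-1$, and change the states to $+1$ one at a time in a uniformly random order. This gives a chain $x^0\le x^1\le\cdots\le x^n$.

Condition on the chain up to its first element $x$ in $\cB$, if there is one. Since time $0$ is balanced, at least $n/4$ vertices of $\Gamma_0$ have state $-1$ in $x$. The remaining vertices are changed in a uniformly random order, so the expected number of steps needed to change $m$ of these is at most $4m$. By Lemma~\ref{lem:spread}, the chain does not meet $\cB$ from then on. Hence $\sum_k\PP[x^k\in\cB]\le4m$.

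As $x^k$ is uniform among the configurations with $k$ states equal to $+1$,
$$\PP[S_0\in\cB]=\sum_{k=0}^n2^{-n}\binom nk\PP[x^k\in\cB]\le\frac{4m}{\sqrt n}\le\frac5{\log n}.\qedhere$$
\end{proof}

\subsection{The spread of a change: proof of Lemma~\ref{lem:spread}}

The sets $W_t(j)$ below refer to the run from $x$, and $e_t$ refers to $A_t$. Put $\Gamma_T:=V$, and for $t=T-1,\ldots,0$ let
$$\Gamma_t:=\big\{w\in V:\ e_t\big(W_t(1)\cap\Gamma_{t+1},\{w\}\big)\ge dq/(2K)\big\}.$$

\begin{claim}
For every $t\le T$ we have $|V\setminus\Gamma_t|<b$.
\end{claim}

\begin{proof}
Assume this for $t+1$. Then $X=W_t(1)\cap\Gamma_{t+1}$ has size at least $qn-b\ge qn/2\ge b$. If $Y=V\setminus\Gamma_t$ had size at least $b$, then (U2) would give $e_t(X,Y)\ge dq|Y|/(2K)$. This contradicts the definition of $\Gamma_t$.
\end{proof}

The rule~\eqref{eq:rule} is monotone, so the run from $y$ dominates the run from $x$ at all times. Let $E_t$ be the set on which they differ at time $t$. The key observation is that
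\begin{equation}\label{eq:flip}
v\in W_t(j)\ \text{ and }\ e_t(\{v\},E_t)\ge j\quad\Longrightarrow\quad v\in E_{t+1}.
\end{equation}
Indeed, passing from $x$ to $y$ raises $h_t(v)$ by at least $2j$.

\begin{claim}\label{clm:small}
For $t<T$ we have $|E_{t+1}\cap\Gamma_{t+1}|\ge\min\big(\kappa|E_t\cap\Gamma_t|,\ qn/(4K^2)\big)$.
\end{claim}

\begin{proof}
Let $Y=E_t\cap\Gamma_t$, which we may assume to be non-empty. Let $X$ be the set of vertices in $W_t(1)\cap\Gamma_{t+1}$ that receive a vote from $Y$. By~\eqref{eq:flip} we have $X\subseteq E_{t+1}\cap\Gamma_{t+1}$. The definition of $\Gamma_t$ and (U3) give
$$\frac{dq|Y|}{2K}\le e_t(X,Y)\le\frac{Kd|X||Y|}{n}+K\max(|X|,|Y|)\log d.$$
One of the two terms on the right is at least $dq|Y|/(4K)$. If it is the first, then $|X|\ge qn/(4K^2)$. If it is the second, then $\max(|X|,|Y|)\ge\kappa|Y|$, and so $|X|\ge\kappa|Y|$.
\end{proof}

\begin{claim}\label{clm:large}
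If $t<T$ and $|E_t|\ge qn/(4K^2)$, then $|E_{t+1}|\ge\min(\kappa|E_t|,\,2\beta n)$.
\end{claim}

\begin{proof}
Put $a=d|E_t|/(Kn)$, and note that $a\ge1$. Since $|E_t|\ge b$, property (U2) shows that fewer than $b$ vertices receive fewer than $a$ votes from $E_t$. Let $j=\min(J,\lfloor a\rfloor)$. By~\eqref{eq:flip},
$$|E_{t+1}|\ge|W_t(j)|-b\ge\frac{jqn}2\ge\min\Big(2\beta n,\ \frac{dq|E_t|}{4K}\Big).\qedhere$$
\end{proof}

Suppose that $|E_t|<2\beta n$ for all $t\le T$. We have $|E_0\cap\Gamma_0|\ge m$. So Claim~\ref{clm:small} gives $|E_t|\ge\kappa^tm$ at all times before $|E_t|$ first reaches $qn/(4K^2)$. From that time on, Claim~\ref{clm:large} gives a factor $\kappa$ in every round. At most one factor is lost at the transition, so $|E_T|\ge\kappa^{T-1}m\ge n$. This is a contradiction.

Hence $|E_t|\ge2\beta n$ for some $t\le T$. At that time the average state in the run from $y$ is at least $-\beta+4\beta>\beta$, and so $y\notin\cB$. \qed

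\section{Counting swing voters}\label{sec:swing}

In this section $q=d^{-3/5}$. When votes are lost, $d$ is replaced by $d'=(1-\eps)d$ in the definitions of $q$ and $\beta$ and in~\eqref{eq:params}. Then $\kappa\ge(d')^{1/3}$ and $J\le\sqrt{d'}$, where $d'=d$ in the other models. Since $L=\log n/\log d\ge10$, we also have
\begin{equation}\label{eq:T}
T+2\le1.6L+4\le2L.
\end{equation}

\begin{lemma}[Swing voters persist]\label{lem:persist}
In each of the settings of Theorems~\ref{thm:main} and~\ref{thm:regular}, the following holds whp for every $t<T$. If the times $0,\ldots,t$ are balanced, then time $t$ is contested.
\end{lemma}

We prove this for the three models in Sections~\ref{sec:loss}--\ref{sec:regular}. In each case we use the following elementary fact.

\begin{lemma}\label{lem:logconcave}
Let $Y$ be an integer-valued random variable with a log-concave distribution and variance at most $4d$. Let $h=a+Y$ or $h=a+2Y$, where $a\in\mathbb Z+\frac12$. Then for every integer $1\le j\le\sqrt d$,
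$$\PP[-2j<h<0]\ge\frac{j}{24\sqrt d}\,\PP[h<0]\,\PP[h>0].$$
\end{lemma}

\begin{proof}
By Chebyshev's inequality, the mode of $Y$ has probability at least $1/(12\sqrt d)$. By log-concavity, $\PP[Y=k]/\PP[Y\ge k]$ is non-decreasing on the support of $Y$, and $\PP[Y=k]/\PP[Y\le k]$ is non-increasing. Comparing $k$ with the mode gives
$$\PP[Y=k]\ge\frac{\min(\PP[Y\le k],\PP[Y\ge k])}{12\sqrt d}\qquad(k\in\mathbb Z).$$
Consider the $j$ largest integers $k$ for which $Y=k$ makes $h$ negative. Each of them gives $-2j<h<0$. If together they have probability at least $\PP[h<0]/2$, we are done. Otherwise each of them satisfies $\PP[Y\le k]\ge\PP[h<0]/2$ and $\PP[Y\ge k]\ge\PP[h>0]$, and we sum the last display.
\end{proof}

Binomial and hypergeometric distributions are log-concave, and so are their convolutions.

\subsection{Lost votes}\label{sec:loss}

Fix the graph, and assume that its matrix $A$ is $(d,K)$-uniform. Condition on $S_0,A_0,\ldots,A_{t-1}$, and suppose that time $t$ is balanced. Apply~\eqref{eq:L1} to $S_t$ and to the all-ones vector. This shows that at least $n/2$ vertices $v$ have degree in $[d/2,2d]$ and satisfy $|(AS_t)(v)|\le C_1\sqrt d$, where $C_1$ is an absolute constant.

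For such a vertex, $h_t(v)$ is a half-integer plus a sum of independent Bernoulli variables. Its mean is at most $2C_1\sqrt d$ in absolute value, and its variance lies in $[\eps d/4,d]$. By the Berry--Esseen theorem, it takes each sign with probability at least
$$\Phi\big(-4C_1/\sqrt\eps\big)-O\big(1/\sqrt{\eps d}\big).$$
This is at least $d^{-1/50}$ if $\eps\ge C/\log d$ and $C$ is large enough. By Lemma~\ref{lem:logconcave}, the conditional mean of $|W_t(j)|$ is $\Omega(jnd^{-0.54})$, and so it is at least $2jqn$ for all $j\le J$.

The values $h_t(v)$ are conditionally independent. By Hoeffding's inequality, $|W_t(j)|<jqn$ has probability at most $\exp(-2q^2n)\le\exp(-n^{4/5})$. A union bound over $t$ and $j$ completes the proof in this case.

\subsection{One-way links}\label{sec:oneway}

Assume $\eta\le\eta_0\le1/2$. Let $B$ be the matrix of $G(n,\eta d/n)$. Let $D$ be an independent matrix whose entries, including the diagonal ones, are independent Bernoulli variables with mean $p=(1-\eta)d/n$. The matrix of $D(n,d,\eta)$ is $B+D-E$, where $E$ records the diagonal entries of $D$ and the entries common to $B$ and $D$. The expected number of non-zero entries of $E$ is at most $2d^2$, so whp there are at most $n^{1/4}$. This leaves at most $\exp(n^{1/3})$ possibilities for $E$.

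By Bernstein's inequality, whp $B$ satisfies
$$\big|e_B(X,Y)-\eta d|X||Y|/n\big|=O\big((\sqrt{\eta d}+1)n\big)\qquad\text{for all }X,Y.$$
Also whp, at most $n/\sqrt d$ rows of $D$ have sum greater than $2d$.

Fix such a $B$, fix $S_0$, and fix an \emph{arbitrary} $0/1$ matrix $E$ with at most $n^{1/4}$ non-zero entries. We run~\eqref{eq:rule} with the matrix $B+D-E$, and show that on the above event for the rows of $D$ the assertion of Lemma~\ref{lem:persist} fails with probability at most $\exp(-n^{1/2})$. A union bound over $E$ then gives the lemma.

Write $h_t=Z_t+g_t$, where $Z_t=DS_t$ and $g_t=(B-E)S_t+S_t/2$. As in~\eqref{eq:L1}, at a balanced time we have
\begin{equation}\label{eq:echo}
\sum_v|g_t(v)|\le\delta\sqrt d\,n,\qquad\text{where }\delta=O\big(\sqrt{\eta_0}+d_0^{-1/2}\big).
\end{equation}
This is all that we use about the reciprocated links.

We expose $D$ by opinion histories, as Goel and Sah~\cite{GS} do for undirected graphs. Let $\cP_t$ be the partition of $V$ according to $(S_0(v),\ldots,S_t(v))$, and let $\cP_{-1}=\{V\}$. By~\eqref{eq:T}, for $t\le T$ there are at most $2^{2L}\le n^{1/20}$ possible histories. Let $\cF_t$ be generated by the array that lists, for each vertex $v$ and each history $\sigma$ up to time $t-1$, the sum of $D(v,w)$ over the vertices $w$ with history $\sigma$. This array determines $S_0,\ldots,S_t$.

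Given $\cF_t$, the rows of $D$ are independent. Within each class of $\cP_{t-1}$, a row is the indicator of a uniformly random subset of prescribed size. So $Z_t(v)$ is an integer plus twice a sum of independent hypergeometric variables, while $g_t$ is $\cF_t$-measurable.

For $Q\in\cP_{t-1}$ let $Q^{\pm}$ be the set of its vertices with $S_t=\pm1$. We measure the unpredictability of $S_t$ by
$$\omega_t:=\frac1n\sum_{Q\in\cP_{t-1}}\frac{4|Q^+||Q^-|}{|Q|}.$$
For $0<r\le1$ put
$$F_v:=\PP\big[Z_t(v)>r\sqrt d\mid\cF_t\big]\cdot\PP\big[Z_t(v)<-r\sqrt d\mid\cF_t\big].$$
The point of the next claim is that unpredictability $r^2$ makes a proportion of order $r$ of the vertices undecided.

\begin{claim}\label{clm:undecided}
There is an absolute constant $c>0$ such that the following holds for each fixed $r\in(0,1]$ and $d\ge d_0(r)$. For each $t<T$, outside an event of probability at most $\exp(-n^{4/5})$, if time $t$ is balanced and $\omega_t\ge r^2$, then $\sum_vF_v\ge3crn$.
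\end{claim}

\begin{proof}
We first remove the dependence of the partition on $D$, by a first moment computation of the kind used for mean-field dynamics in~\cite{BAG}. Let $\mathbf n$ be the vector of the sizes of the classes of $\cP_t$, indexed by histories. It determines $\mu_t$ and $\omega_t$, and $F_v$ is a function of $\mathbf n$ and of row $v$ of the array.

A possible value $N$ of the array determines the partitions, and hence a vector $\mathbf n(N)$. For the array to equal $N$, the matrix $D$ must have the sums $N$ with respect to these fixed partitions. So the probability of $N$ is at most
$$\prod_{v,\sigma}\PP\big[\operatorname{Bin}(n_\sigma,p)=N(v,\sigma)\big],$$
where $n_\sigma$ is the size of the class $\sigma$ of $\cP_{t-1}$ according to $\mathbf n(N)$. We may therefore bound the probability of failure by a sum over the at most $(n+1)^{n^{1/20}}$ values of $\mathbf n$. In each term the partitions are fixed and the rows of $D$ are independent and identically distributed. By Hoeffding's inequality, it suffices to show that $\EE F_v\ge4cr$ in this independent model whenever $|\mu_t|\le\beta$ and $\omega_t\ge r^2$.

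Let $\xi$ be a row of $D$, and let $\pi$ be an independent uniformly random permutation of $V$ that preserves the classes of $\cP_{t-1}$. Given the sums of $\xi$ over these classes,
$$Z=\sum_w\xi_wS_t(w)\qquad\text{and}\qquad Z'=\sum_w\xi_wS_t(\pi w)$$
are independent and have the same law. Hence $\EE F_v=\PP[Z>r\sqrt d,\ Z'<-r\sqrt d]$.

Let $\Delta$ be the proportion of vertices $w$ with $S_t(w)\ne S_t(\pi w)$. Its mean is $\omega_t/2$, and a transposition changes it by at most $2/n$. By Azuma's inequality, $r^2/4\le\Delta\le3/4$ with probability at least $1/2$. Fix such a $\pi$.

Write $Z=U+U'$ and $Z'=U-U'$, where $U$ is the sum over the vertices $w$ with $S_t(w)=S_t(\pi w)$ and $U'$ is the sum over the others. Then $U$ and $U'$ are independent. Since $\pi$ is a permutation, $U'$ has mean zero, and its variance is at least $r^2d/12$. The mean of $U$ is $pn\mu_t$, which is at most $8K\sqrt d$ in absolute value, and its variance lies in $[d/12,d]$. By the Berry--Esseen theorem, for $d\ge d_0(r)$ we have
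$$\PP\big[U'>2r\sqrt d\big]=\Omega(1)\qquad\text{and}\qquad\PP\big[|U|\le r\sqrt d\big]=\Omega(r),$$
with absolute implied constants. Together these two events imply $Z>r\sqrt d$ and $Z'<-r\sqrt d$.
\end{proof}

Take $r=\min(c,1/2)$. Choose $\eta_0$ small and $d_0$ large, so that $\delta\le cr^2$ in~\eqref{eq:echo}. We show by induction that $\omega_t\ge r^2$ and that time $t$ is contested, for as long as all times are balanced. At the start, $\omega_0=1-\mu_0^2\ge r^2$.

Suppose that time $t$ is balanced and $\omega_t\ge r^2$, and put
$$u_v:=\PP[h_t(v)>0\mid\cF_t]\cdot\PP[h_t(v)<0\mid\cF_t].$$
We have $u_v\ge F_v$ unless $|g_t(v)|>r\sqrt d$. By~\eqref{eq:echo} there are at most $crn$ such exceptions. So Claim~\ref{clm:undecided} gives
\begin{equation}\label{eq:u}
\sum_vu_v\ge2crn.
\end{equation}

The rows with sum at most $2d$ contribute at least $crn$ to~\eqref{eq:u}. By Lemma~\ref{lem:logconcave}, the conditional mean of $|W_t(j)|$ is at least $crjn/(24\sqrt d)\ge2jqn$ for all $j\le J$. By Hoeffding's inequality, time $t$ is contested outside an event of conditional probability $J\exp(-n^{4/5})$.

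Next consider a class $Q\in\cP_t$. The conditional mean of the number of its vertices with $S_{t+1}=+1$ is at least $\sum_{v\in Q}u_v$, and the same is true for $-1$. Outside an event of probability $\exp(-n^{4/5})$, none of these numbers falls below its mean by more than $n^{9/10}$. Since $4xy/(x+y)\ge2\min(x,y)$, we obtain from~\eqref{eq:u} that
$$\omega_{t+1}\ge4cr-2n^{1/20+9/10-1}\ge r^2.$$
This completes the induction. The exceptional events have total probability at most $\exp(-n^{1/2})$, as required.

\subsection{Random regular graphs}\label{sec:regular}

Here $n^\alpha\le d\le n^{1/10}$, so $T\le2/\alpha$ is bounded. Fix $S_0$ and work in the pairing model. We show that, on the event that (U1) holds, the assertion of Lemma~\ref{lem:persist} fails with probability $O(\exp(-n^{2/3}))$. This survives conditioning on simplicity, and $G_{n,d}$ satisfies (U1) whp.

The \emph{label} of a half-edge at time $s$ is the state at time $s$ of the vertex that owns its partner. Let $\cF_t$ be generated by the labels at times $0,\ldots,t-1$. These determine $S_0,\ldots,S_t$. The \emph{type} of a half-edge at time $t$ is the pair $(\tau,\sigma)$, where $\tau$ is the history of its own vertex and $\sigma$ is the sequence of its labels, both up to time $t-1$. Given $\cF_t$, the pairing is uniform among those that match each class $Q$, of type $(\tau,\sigma)$, with the class $Q^*$ of type $(\sigma,\tau)$.

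Let $\rho(Q)$ be the proportion of half-edges in $Q^*$ whose vertex has $S_t=+1$, and put
$$\omega_t:=\frac1{nd}\sum_Q4|Q|\rho(Q)(1-\rho(Q)).$$
Consider the \emph{independent model}, in which each half-edge of $Q$ receives the label $+1$ at time $t$ with probability $\rho(Q)$, independently of the others. For one vertex $v$ this amounts to sampling its partners with replacement. The law of the labels at $v$ is therefore within total variation distance $\sum_{e}2d/|Q(e)|$ of their true conditional law, where $e$ runs over the half-edges at $v$ and $Q(e)$ is the class of $e$. Over all $v$ these errors add up to at most $2d\cdot4^t$. Together with~\eqref{eq:azuma} this gives the following.

\begin{itemize}
\item[$(*)$] Let $\phi_v$ be $\cF_t$-measurable functions of the labels at $v$ at time $t$, with values in $[0,1]$. Outside an event of conditional probability $2\exp(-n/(16d^3))$, the sum $\sum_v\phi_v$ is within $2n/d$ of its mean in the independent model.
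\end{itemize}

At time $0$ we have $\omega_0=1-\mu_0^2\ge1/2$. Suppose that time $t$ is balanced and that $\omega_t\ge\omega$ for a constant $\omega\in(0,1]$. We show that time $t$ is contested and that $\omega_{t+1}\ge\omega'$, where $\omega'>0$ depends only on $\omega$. As $T$ is bounded, this suffices.

Let $M_v$ and $V_v$ be the mean and the variance of $h_t(v)$ in the independent model. Then $V_v\le d$ and $\sum_vV_v=\omega_tnd$. So at least $\omega n/2$ vertices have $V_v\ge\omega d/2$.

Put $\Lambda=300K/\omega$, and suppose that more than $\omega n/4$ vertices have $|M_v|>\Lambda\sqrt d$. By Chebyshev's inequality and $(*)$, at least $\omega n/10$ of them then have $|h_t(v)|>\Lambda\sqrt d/2$. This gives $\sum_v|h_t(v)|\ge15K\sqrt d\,n$, whereas~\eqref{eq:L1} bounds that sum by $13K\sqrt d\,n$. Hence we may assume that at least $\omega n/4$ vertices are \emph{good}, in the sense that $V_v\ge\omega d/2$ and $|M_v|\le\Lambda\sqrt d$.

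By the Berry--Esseen theorem, in the independent model $h_t(v)$ takes each sign with probability at least $\theta:=\frac12\Phi(-2\Lambda/\sqrt\omega)$ at every good vertex. This remains true if we condition on any one of its labels. By Lemma~\ref{lem:logconcave} and $(*)$, for all $j\le J$ we have
$$|W_t(j)|\ge\frac{\omega\theta^2jn}{96\sqrt d}-\frac{2n}d\ge jqn.$$
So time $t$ is contested.

Finally, let $R$ be a type at time $t+1$. Let $z^\pm(R)$ count the half-edges of this type whose vertex has $S_{t+1}=\pm1$. Let $w(R)$ be the expected number, in the independent model, of half-edges of type $R$ at good vertices. The type of a half-edge at time $t+1$ is determined by $\cF_t$ and its own new label. So $(*)$, applied to $z^\pm(R)/d$, gives $z^\pm(R)\ge\theta w(R)-2n$. Since $\sum_Rw(R)\ge\omega nd/4$ and $|Q^*|=|Q|$ for every class $Q$,
$$\omega_{t+1}\ge\frac2{nd}\sum_R\min\big(z^+(R),z^-(R)\big)\ge\frac{\theta\omega}2-\frac{4^{t+2}}d\ge\frac{\theta\omega}4.$$
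We used $(*)$ at most $n$ times, and $n/d^3\ge n^{7/10}$. This completes the proof of Lemma~\ref{lem:persist}. \qed

\section{Reaching unanimity: proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:regular}]
Let $d'=(1-\eps)d$ if votes are lost and $d'=d$ otherwise, and use the parameters of Section~\ref{sec:swing}. By Lemma~\ref{lem:uniform}, whp all the matrices concerned are $(d',K)$-uniform. They are independent of $S_0$, so Theorem~\ref{thm:criterion} shows that whp $S_0\notin\cB$.

If every time $t\le T$ were balanced, then Lemma~\ref{lem:persist} would show that every time $t<T$ is contested, that is, $S_0\in\cB$. Hence whp $|\mu_s|>\beta$ for some $s\le T$. By symmetry we may assume $\mu_s>\beta$. Lemma~\ref{lem:last} and~\eqref{eq:T} then give
$$\mu_t\ge1-\beta\ge1-12K/\sqrt d$$
for all $t\ge2L$, up to time $e^{\sqrt n}$ if votes are lost.

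If $d\ge C\log n$ with $C$ large, then by Chernoff's bound whp all row sums are at least $d'/2$ throughout the first $4L$ rounds. The second part of Lemma~\ref{lem:last} gives unanimity by round $2L+\frac43\log n/\log d'+1\le4L$. In Theorem~\ref{thm:regular} we have $4L\le4/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Take $C\ge\max(8K^3,33K)$. In~\eqref{eq:params} we have $T\le\log n$ and $J\le33K/(q\sqrt d)$. By Lemma~\ref{lem:uniform} and Theorem~\ref{thm:criterion}, whp some time $t\le T$ is not balanced or some time $t<T$ is not contested. In the first case Lemma~\ref{lem:last} gives the first alternative. The second case is the second alternative.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:criterion} reduces consensus to a lower bound on the number of nearly tied vertices, at any degree above a constant. For the unperturbed process on $G(n,d/n)$, what is missing is such a bound over an unbounded number of rounds. The argument of Section~\ref{sec:regular} loses an exponential in each round. The argument of Section~\ref{sec:oneway} loses nothing, but it needs the reciprocated links to contribute little to $h_t$.

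We expect this obstacle to be real when $d$ is small, although what follows is only heuristic. On an undirected graph a vertex that changes its state moves some of its neighbours, and their votes then confirm the change. This is the response term in the cavity process of~\cite{KM}. It removes vertices from the neighbourhood of a tie, so the supply of swing voters may run out before a lead has formed. The computations in~\cite{KM} indicate that this happens on the regular trees of degree $3$, $5$ and $7$.

The authors of~\cite{BCOTT} also conjectured that near-unanimity is not reached when $d$ is bounded. If that holds for every fixed $d$, then by a diagonal argument near-unanimity also fails for some $d\to\infty$ growing slowly enough. So at least one of the two conjectures is false as stated. In the models of Theorem~\ref{thm:main} it is the bounded-degree statement that fails. For the unperturbed $G(n,d/n)$ we do not know which one does.

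Finally, we do not know how small the loss rate in Theorem~\ref{thm:main}(a) can be, or how large $\eta_0$ can be in Theorem~\ref{thm:main}(b). We also expect the initial majority to win in both models as $d\to\infty$, but the chain argument does not identify the winner.

\end{document}
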